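\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Ecal}{\mathcal E}
\title{Strict Interlacing of Zigzag Eulerian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alexandersson and Torres recently proved that each zigzag Eulerian
polynomial has simple real zeros. We prove that, apart from the common zero
at the origin, the zeros of consecutive polynomials strictly interlace at
every size. The $\gamma$-polynomials therefore interlace as well, and the
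$2\times2$ minors of consecutive rows of the coefficient triangle are
nonnegative. The proof uses the complex zeros of order polynomials. We show
that an Ehrhart-type polynomial whose zeros lie in an explicit ellipse has a
real-rooted numerator, and that the height of the ellipse is best possible.
A single contour estimate then locates the zeros of every real combination
of two consecutive zigzag order polynomials. The argument does not assume
the earlier real-rootedness theorem and contains a short new proof of it.
\end{abstract}

\tableofcontents

\section*{Statement on the use of AI}

This paper was written by an AI system. No step relies on machine
computation. The numerical input consists of one table of integers and a few
values of elementary functions, all displayed in the text.

\section{Results and proof architecture}\label{sec:intro}

The zigzag Eulerian polynomials are the descent polynomials of the posets
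$x_1<x_2>x_3<\cdots$, in the sense of Stanley's theory of $P$-partitions
\cite[Section~3.15]{EC1}. Coons and Sullivant interpreted them through swaps
in alternating permutations \cite{CS}. Petersen and Zhuang proved
$\gamma$-nonnegativity and conjectured real-rootedness
\cite[Theorem~2.5, Conjecture~6.1]{PZ}. That conjecture is now settled.
Alexandersson \cite[Theorem~7.1]{Alex} and Torres
\cite[Theorem~1.1]{Torres} independently showed that the zeros are real and
simple, and Shi and Wang \cite{SW} proved the part concerning balanced
complexes. Cao and Fu \cite{CF} obtained real-rootedness for crowns, the
cyclic relatives of zigzags.

These theorems concern one size at a time. For the classical Eulerian
polynomials more is true: a differential recurrence shows that consecutive
members interlace. The recurrence of \cite[Theorem~1.1]{PZ} for zigzags
involves an auxiliary variable, and to our knowledge no interlacing relation
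has been proved for them. We supply one here.

For $n,M\ge1$, let $\Omega_n(M)$ be the number of words
$y_1\le y_2\ge y_3\le\cdots$ of length $n$ with letters in $\{1,\ldots,M\}$,
and define $h_n$ by
\begin{equation}\label{eq:h}
 \sum_{M\ge1}\Omega_n(M)t^{M-1}=\frac{h_n(t)}{(1-t)^{n+1}}.
\end{equation}
The zigzag Eulerian polynomial of \cite{PZ} is $Z_n(t)=th_n(t)$. For $n\ge2$
the polynomial $h_n$ is monic and reciprocal of degree $n-2$
\cite[Theorem~2.5]{PZ}, so we may write
\[
 h_n(t)=\sum_{k=0}^{n-2}z(n,k)t^k
       =(1+t)^{n-2}\,\gamma_n\!\left(\frac t{(1+t)^2}\right).
\]

\begin{theorem}[Strict interlacing]\label{thm:main}
For every $n\ge2$, the polynomial $h_{n+1}$ has $n-1$ distinct negative
zeros, and each of the $n-2$ open intervals between consecutive ones contains
exactly one zero of $h_n$.
\end{theorem}

The first clause is the theorem of Alexandersson and Torres. The second is
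new. It has the following consequences.

\begin{corollary}[$\gamma$-polynomials and coefficients]\label{cor:main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] The zeros of $\gamma_n$ and $\gamma_{n+1}$ are negative and simple
and strictly alternate. For $n\ge3$ the largest belongs to $\gamma_{n+1}$.
\item[(b)] For $0\le k\le n-2$, with $z(n,n-1)=0$,
\[
 z(n,k)\,z(n+1,k+1)>z(n,k+1)\,z(n+1,k).
\]
\end{enumerate}
\end{corollary}

Part (b) says that the swap distributions increase with $n$ in the
likelihood-ratio order. The main tool is a criterion that is not specific to
zigzags.

\begin{theorem}[Ellipse criterion]\label{thm:ellipse}
Let $S\ge1$ be an integer, and let $E$ be a real polynomial of degree $D$
that vanishes at $-1,\ldots,-(S-1)$. Suppose that every complex zero $r$ of
$E$ satisfies
\[
 \left(\Re r+\frac S2\right)^2+S(\Im r)^2<\frac{S^2}4 .
\]
Then the polynomial $(1-t)^{D+1}\sum_{r\ge0}E(r)t^r$ has degree $D-S+1$, and
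its zeros are negative and simple. For every $S$, the vertical semiaxis
$\sqrt S/2$ of this ellipse cannot be increased.
\end{theorem}

The vanishing hypothesis holds for the Ehrhart polynomial of any lattice
polytope of codegree $S$, and the conclusion then concerns its
$h^*$-polynomial.

\subsection{The proof in three parts}

Interlacing will follow once every member of the pencil
\[
 h_{n+1}(t)-c(1-t)h_n(t),\qquad c\in\mathbb R,
\]
is known to have only real simple zeros. This pencil is convenient because it
consists of the numerators of the polynomials $\Omega_{n+1}-c\,\Omega_n$.
\begin{enumerate}
\item[(i)] \emph{From complex zeros to real zeros}
(Section~\ref{sec:ellipse}). In a logarithmic coordinate, each factor of an
order polynomial acts as a differential operator. A curvature bound shows that
a conjugate pair of factors creates two new real zeros, provided the pair is
close enough to the real axis.
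\item[(ii)] \emph{The nearest pole} (Section~\ref{sec:pole}). For $n\ge10$,
one residue approximates $\Omega_n$ outside a fixed disk. It follows that
$\Omega_{n+1}/\Omega_n$ takes each real value at most once outside the region
allowed by part (i).
\item[(iii)] \emph{Small sizes and assembly} (Sections~\ref{sec:finite}
and~\ref{sec:assembly}). Integer sign evaluations settle $n\le9$. For larger
$n$, parts (i) and (ii) combine to control the whole pencil.
\end{enumerate}

\subsection{Why the proof has an inner and an outer region}

For zigzags the relevant value is $S=3$, and the ellipse has vertical
semiaxis $\sqrt3/2\approx0.866$. Our contour estimate works outside a disk of
radius $3/\pi\approx0.955$, which does not fit inside it. The curvature bound
improves, however, with every factor already used. After one factor the
permitted region contains the disk. We therefore need only one zero in the
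ellipse itself, and the constant term of the polynomial will provide it.

\subsection{The literature behind the method}

Deducing real-rootedness of a numerator from the \emph{real} zeros of the
underlying polynomial goes back to Brenti \cite[Section~4.4]{Brenti}.
Theorem~\ref{thm:ellipse} is a version that permits nonreal zeros. Treating
the factors one at a time was suggested by the product theorems of Wagner
\cite{Wagner} and Br\"and\'en \cite{BrOp}, although we use neither. The
curvature bound is a quantitative form of Laguerre's inequality. The passage
from a pencil to interlacing is the classical Hermite--Kakeya--Obreschkoff
argument.

The closest antecedent is Alexandersson's proof \cite[Section~7]{Alex}. He
confines the zeros of a centered polynomial to a fixed disk and then applies
a differential-operator transform, and we follow that plan. His transfer
statement is for even or odd polynomials. The members of our pencil have no
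parity and one of their zeros is unbounded as $c$ varies, so we need a
different transfer statement, together with control of the ratio of two order
polynomials.

From Torres we take the contour formula for $\Omega_n$ and the representation
of the numerator by derivatives of a hyperbolic kernel
\cite[Section~5]{Torres}, as well as the reciprocal coordinate for small sizes
\cite[Section~6]{Torres}. The function $\lambda$ of Section~\ref{sec:pole} is
the analytic continuation of the leading transfer-matrix eigenvalue in
\cite{XZ} and \cite[Proposition~4.1]{Torres}.

\subsection{A note on notation}

The size is $n$, the alphabet size is $M$, and the Ehrhart variable is
$r=M-1$. The centered variable is $w=r+S/2$, which for zigzags equals
$M+\frac12$. When a point is written $w=a+\ii b$, both $a$ and $b$ are real.
Numerators are polynomials in $t$, and $z$ is the real coordinate defined by
$t=-\ee^z$.

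\section{The zigzag dictionary and a contour formula}\label{sec:dictionary}

Put $V_M(y)=1+\sum_{n\ge1}\Omega_n(M)y^n$ and $V_0=1$. Petersen and Zhuang
\cite[Theorem~3.15]{PZ} prove
\[
 V_M(y)=\frac1{V_{M-1}(-y)-y},
\]
and this also holds at $M=1$, where $V_1=1/(1-y)$. With $y=2\sin u$, the
solution is
\begin{equation}\label{eq:V}
 V_M(y)=\cos u\,\tan\!\left(\frac\pi4+\Bigl(M+\frac12\Bigr)u\right)-\sin u .
\end{equation}
Indeed, let $\phi=\pi/4+(M-\frac12)u$. The right side of \eqref{eq:V} equals
$\sin\phi/\cos(\phi+u)$, which is $1$ for $M=0$. If \eqref{eq:V} holds for
$M-1$, then $V_{M-1}(-y)-y=\cos u\cot\phi-\sin u=\cos(\phi+u)/\sin\phi$, and
the induction closes.

The term $-\sin u=-y/2$ does not affect the coefficients of degree $n\ge2$.
Cauchy's formula therefore gives $\Omega_n(M)=\omega_n(M+\frac12)$, where
\begin{equation}\label{eq:contour}
 \omega_n(w)=\frac1{2\pi\ii}\oint
 \frac{2\cos^2u\,\tan(\pi/4+wu)}{(2\sin u)^{n+1}}\dif u\qquad(n\ge2)
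\end{equation}
and the contour is a small circle about the origin. This residue is a real
polynomial in $w$. It has degree $n$, and we call its leading coefficient
$e_n$; this is the $n$th Euler number divided by $n!$. The substitution
$u\mapsto-u$ gives $\omega_n(-w)=(-1)^n\omega_n(w)$, and $V_0=1$ gives
$\omega_n(\frac12)=0$. Hence
\begin{equation}\label{eq:Q}
 \omega_n(w)=\tfrac12\bigl(w^2-\tfrac14\bigr)Q_n(w),\qquad
 \Omega_n(r+1)=\binom{r+2}2Q_n\bigl(r+\tfrac32\bigr).
\end{equation}
Here $Q_n$ has degree $n-2$, leading coefficient $2e_n$, and the same parity
as $n$.

We need one special value. At $w=0$, the integral \eqref{eq:contour} extracts
the coefficient of $y^n$ in $\cos u=\sqrt{1-y^2/4}$. The sequence
$m|\binom{1/2}m|$ decreases and equals $\frac14$ at $m=2$. Consequently
\begin{equation}\label{eq:Qzero}
 |Q_n(0)|=8\left|\binom{1/2}{n/2}\right|2^{-n}\le\frac4n\,2^{-n}
 \qquad(n\ge4\text{ even}).
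\end{equation}

\section{Curvature and the ellipse criterion}\label{sec:ellipse}

\subsection{Factors as differential operators}

Fix an integer $S\ge1$. For a nonzero polynomial $Q$ of degree $d$, define
$H_Q$ by
\begin{equation}\label{eq:HQ}
 \sum_{r\ge0}\binom{r+S-1}{S-1}Q\Bigl(r+\frac S2\Bigr)t^r
 =\frac{H_Q(t)}{(1-t)^{d+S}}.
\end{equation}
Then $H_1=1$. Applying $t\partial_t+S/2-a$ to \eqref{eq:HQ} gives, for any
constant $a$,
\[
 H_{(w-a)Q}=t(1-t)H_Q'
 +\Bigl[\Bigl(\frac S2-a\Bigr)+\Bigl(\frac S2+a+d\Bigr)t\Bigr]H_Q .
\]
By induction, $H_Q$ is a polynomial of degree at most $d$. The same formula
shows that
\begin{equation}\label{eq:ends}
\begin{gathered}
 H_{(w-a)Q}(0)=\Bigl(\frac S2-a\Bigr)H_Q(0),\qquad
 [t^{d+1}]H_{(w-a)Q}=\Bigl(\frac S2+a\Bigr)[t^d]H_Q,\\
 H_{(w-a)Q}(1)=(d+S)H_Q(1).
\end{gathered}
\end{equation}
For real $z$ put
\[
 f_Q(z)=\frac{\ee^{Sz/2}H_Q(-\ee^z)}{(1+\ee^z)^{d+S}}.
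\]
The real zeros of $f_Q$ correspond to the negative zeros of $H_Q$. For $z<0$,
termwise differentiation of \eqref{eq:HQ} gives $f_{(w-a)Q}=f_Q'-af_Q$, and
this identity extends to all real $z$ by analyticity.

Call a real polynomial $Q$ of degree $d$ \emph{good} if $H_Q$ has $d$ distinct
negative zeros. Nonzero constants are good. If $Q$ is good and $a$ is real,
the function
\[
 g(z)=\ee^{-az}f_Q(z)
\]
has exactly $d$ real zeros, all simple, and
\begin{equation}\label{eq:g}
 g'=\ee^{-az}f_{(w-a)Q},\qquad
 g''+b^2g=\ee^{-az}f_{((w-a)^2+b^2)Q}.
\end{equation}
Near $-\infty$, the function $g$ is $\ee^{(S/2-a)z}$ times a convergent power
series in $\ee^z$ with nonzero constant term. Near $+\infty$, it is
$\ee^{-(S/2+a)z}$ times such a series in $\ee^{-z}$.

\begin{lemma}[A real factor]\label{lem:real}
Let $Q$ be good and let $a$ be real. Then $H_{(w-a)Q}$ has only real simple
zeros. If $|a|<S/2$, then $(w-a)Q$ is good.
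\end{lemma}

\begin{proof}
Write $\widetilde H=H_{(w-a)Q}$. If $|a|<S/2$, then $g$ tends to zero at both
ends of the real line. Rolle's theorem gives $d+1$ distinct zeros of $g'$, and
so $(w-a)Q$ is good.

If $|a|\ge S/2$, then $g$ still tends to zero at one end, and we obtain $d$
distinct negative zeros of $\widetilde H$. After changing the sign of $Q$ if
necessary, $H_Q$ has positive coefficients. We now use \eqref{eq:ends}, which
first gives $\widetilde H(1)>0$. If $a\ge S/2$, then $\widetilde H(0)\le0$, so
there is a further zero in $[0,1)$. If $a<-S/2$, the coefficient of $t^{d+1}$
is negative, so there is a further zero in $(1,\infty)$. If $a=-S/2$, the
degree is at most $d$. In each case the distinct real zeros exhaust the
degree.
\end{proof}

\subsection{A conjugate pair of factors}

For $d\ge0$ define
\begin{equation}\label{eq:Ed}
 \Ecal_d=\left\{a+\ii b:\ |a|<\frac S2,\quad
 b^2<\frac{(S/2-|a|)(S/2+|a|+d)}{d+S}\right\}.
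\end{equation}
These regions increase with $d$, and all of them meet the real axis in
$(-S/2,S/2)$. The smallest is the ellipse $a^2+Sb^2<S^2/4$.

\begin{lemma}[Curvature at the critical points]\label{lem:pair}
If $Q$ is good of degree $d$ and $a+\ii b\in\Ecal_d$, then
$((w-a)^2+b^2)Q$ is good.
\end{lemma}

\begin{proof}
The zeros of $g$ cut the real line into $d+1$ open intervals, numbered
$0,\ldots,d$ from the left. Since $g$ tends to zero at both ends of each,
interval $i$ contains a critical point $z_i$. We claim that
\begin{equation}\label{eq:claim}
 -\frac{g''(z_i)}{g(z_i)}>b^2\qquad(0\le i\le d).
\end{equation}

Let $-x_1,\ldots,-x_d$ be the zeros of $H_Q$, and put
\[
 A=\frac S2-a,\qquad p_j=\frac{\ee^z}{\ee^z-x_j},\qquad
 q=\frac{\ee^z}{1+\ee^z}.
\]
Then $p_j'=p_j(1-p_j)$ and $q'=q(1-q)$. Away from the zeros of $g$,
\[
 (\log|g|)'=A+\sum_jp_j-(d+S)q,\qquad
 -(\log|g|)''=\sum_jp_j(p_j-1)+(d+S)q(1-q).
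\]
At $z_i$ the first expression vanishes and the second equals $-g''/g$.
Exactly $i$ of the numbers $p_j$ exceed $1$ there, and the others are
negative. We have $p(p-1)\ge p-1$ for $p>1$, and $p(p-1)\ge|p|$ for $p<0$.
Therefore
\[
 \sum_jp_j(p_j-1)\ge\Bigl|\sum_jp_j-i\Bigr|=(d+S)|q-q_i|,
 \qquad q_i=\frac{A+i}{d+S}\in(0,1).
\]
The function $q(1-q)$ has Lipschitz constant $1$ on $[0,1]$. Hence
\[
 -\frac{g''(z_i)}{g(z_i)}
 \ge(d+S)\bigl(|q-q_i|+q(1-q)\bigr)
 \ge(d+S)q_i(1-q_i)=\frac{(A+i)(d+S-A-i)}{d+S}.
\]
The last expression is concave in $i$, so its minimum occurs at $i=0$ or
$i=d$. The smaller of those two values is the bound for $b^2$ in
\eqref{eq:Ed}. This proves \eqref{eq:claim}.

Thus $g''+b^2g$ and $g$ have opposite signs at every $z_i$. They have the same
sign near $\pm\infty$, where $g''/g\to(S/2\pm a)^2>0$. The signs of $g(z_i)$
alternate, so $g''+b^2g$ changes sign at least $d+2$ times. By \eqref{eq:g},
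the product is good.
\end{proof}

\begin{proposition}[Two-region criterion]\label{prop:criterion}
Let $Q$ be a real polynomial with all its zeros in $\Ecal_1$ and at least one
zero in $\Ecal_0$. Then $Q$ is good.
\end{proposition}

\begin{proof}
Factor $Q$ over the reals. Starting from a constant, multiply first by a
linear or quadratic factor with a zero in $\Ecal_0$. The result is good by
Lemma~\ref{lem:real} or Lemma~\ref{lem:pair}. From then on the degree $d$ is
at least one, so $\Ecal_1\subseteq\Ecal_d$, and the same lemmas allow us to
multiply by the remaining factors in any order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellipse}]
Write $E(r)=\binom{r+S-1}{S-1}Q(r+S/2)$. Then $\deg Q=D-S+1$, the zeros of $Q$
lie in $\Ecal_0$, and the polynomial in the theorem is $H_Q$. Either $Q$ is
constant or Proposition~\ref{prop:criterion} applies. For sharpness, take
$Q=w^2+b^2$. Then
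\[
 H_Q(t)=\Bigl(\frac{S^2}4+b^2\Bigr)(1+t^2)+\Bigl(\frac{S^2}2+S-2b^2\Bigr)t ,
\]
and this has two distinct negative zeros exactly when $b^2<S/4$.
\end{proof}

From now on $S=3$. By \eqref{eq:h} and \eqref{eq:Q} we have $H_{Q_n}=h_n$, and
the two regions are
\begin{equation}\label{eq:regions}
 \Ecal_0=\Bigl\{a^2+3b^2<\frac94\Bigr\},\qquad
 \Ecal_1=\Bigl\{a^2+|a|+4b^2<\frac{15}4\Bigr\}.
\end{equation}
The first contains the disk $|w|^2<\frac34$. Since
$a^2+|a|+4b^2\le4|w|^2+\frac1{12}$, the second contains the disk
$|w|^2<\frac{11}{12}$. As $9/\pi^2<0.912<\frac{11}{12}$, it follows that
$\Ecal_1$ contains the closed disk $|w|\le3/\pi$.

\section{The nearest pole and the ratio of consecutive sizes}\label{sec:pole}

\subsection{One estimate on one circle}

For $|w|\ge3/\pi$ put
\[
 u_0=\frac\pi{4w},\qquad \lambda(w)=\frac1{2\sin u_0},\qquad
 G_n(w)=\frac{2\cos^2u_0}{w}\,\lambda(w)^{n+1}.
\]
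On this domain $|u_0|\le\varrho$, where $\varrho=\pi^2/12$. We shall use
\begin{equation}\label{eq:constants}
 0.82<\varrho<0.83,\qquad \tan\varrho<1.08,\qquad \sinh\varrho<0.92 .
\end{equation}
The function $G_n$ is holomorphic and zero-free on the domain. It has the same
parity as $n$, and $G_n(w)\sim\frac4\pi(2/\pi)^nw^n$ as $w\to\infty$.

\begin{proposition}[Nearest-pole approximation]\label{prop:pole}
For $n\ge10$ and $|w|\ge3/\pi$,
\[
 \left|\frac{\omega_n(w)}{G_n(w)}-1\right|<0.152 .
\]
In particular, $Q_n$ has no zero with $|w|\ge3/\pi$, and $e_n>(2/\pi)^n$.
\end{proposition}

\begin{proof}
The quotient is holomorphic at infinity, so by the maximum principle we may
assume $|w|=3/\pi$. Enlarge the contour in \eqref{eq:contour} to the circle
$|u|=\pi/2$, on which $|wu|=\frac32$. The tangent has its poles at
$wu\in\pi/4+\pi\mathbb Z$, so the only pole crossed is $u_0$. The residue of
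the tangent there is $-1/w$. Hence
\begin{equation}\label{eq:remainder}
 \omega_n(w)-G_n(w)=\frac1{2\pi\ii}\oint_{|u|=\pi/2}
 \frac{2\cos^2u\,\tan(\pi/4+wu)}{(2\sin u)^{n+1}}\dif u .
\end{equation}

We first bound the tangent. If $\tau=\tan\zeta$ satisfies $|\tau|<1$, then
$\zeta-\arctan\tau\in\pi\mathbb Z$, and comparison of power series gives
$|\arctan\tau|\le\operatorname{artanh}|\tau|$. Thus
$|\tan\zeta|\ge\tanh\operatorname{dist}(\zeta,\pi\mathbb Z)$ for every
$\zeta$. On our circle, $\zeta=wu-\pi/4$ has distance at least
$\frac32-\frac\pi4$ from $\pi\mathbb Z$. Therefore
\begin{equation}\label{eq:tan}
 |\tan(\pi/4+wu)|=|\cot\zeta|\le\coth\Bigl(\frac32-\frac\pi4\Bigr)<1.64 .
\end{equation}

Next write $u=x+\ii y$, where $x^2+y^2=\pi^2/4$. The product formula for the
cosine gives $0\le\cos x\le1-4x^2/\pi^2=4y^2/\pi^2$. The function
$y^2/\sinh y$ increases on $(0,\pi/2]$, because $2\tanh y>y$ there. It follows
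that $\cos x\le\sinh|y|/\sinh(\pi/2)$, and so $\cos^2x\le\frac15\sinh^2y$. Put
$s=|\sin u|^2$. Then
\[
 s-1=\sinh^2y-\cos^2x\ge0,\qquad
 |\cos u|^2=\sinh^2y+\cos^2x\le\frac32(s-1).
\]
The maximum of $(s-1)s^{-11/2}$ occurs at $s=\frac{11}9$. For $n\ge10$ we
obtain
\begin{equation}\label{eq:cos}
 \frac{|\cos u|^2}{|\sin u|^{n+1}}
 \le\frac32\cdot\frac29\Bigl(\frac9{11}\Bigr)^{11/2}<\frac19 .
\end{equation}

Finally, the Taylor series give $|\tan u_0|\le\tan\varrho$ and
$|\sin u_0|\le\sinh\varrho$. Dividing \eqref{eq:remainder} by $G_n(w)$ and
using \eqref{eq:constants}, \eqref{eq:tan} and \eqref{eq:cos}, we find
\[
 \left|\frac{\omega_n(w)}{G_n(w)}-1\right|
 \le\frac{\pi|w|}2\cdot\frac{1.64}9\,|\tan u_0|^2|\sin u_0|^{n-1}
 <\frac32\cdot\frac{1.64}9\cdot1.08^2\cdot0.92^9<0.151 .
\]
Letting $w\to\infty$ in the resulting bound gives
$e_n\ge0.848\cdot\frac4\pi(2/\pi)^n>(2/\pi)^n$.
\end{proof}

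\subsection{The ratio takes each real value at most once}

The zeros of $Q_{n+1}-cQ_n$ outside the disk are the solutions of
$Q_{n+1}/Q_n=c$. To treat all real $c$ at once, we estimate the argument of
this ratio. Close to the real axis the error must vanish along with the main
term, and a harmonic majorant provides this.

\begin{proposition}[Zeros of the pencil]\label{prop:ratio}
Let $n\ge10$ and $c\in\mathbb R$. Counted with multiplicity, $Q_{n+1}-cQ_n$
has at most one zero outside $\Ecal_1$. If such a zero $w_*$ exists, it is
real, $|w_*|\ge\frac32$, and $c\ne0$.
\end{proposition}

\begin{proof}
On $|w|\ge3/\pi$ write
\[
 R=\frac{Q_{n+1}}{Q_n}=\lambda\,\ee^\psi,\qquad
 \psi=\log\frac{\omega_{n+1}}{G_{n+1}}-\log\frac{\omega_n}{G_n},
\]
with principal logarithms. By Proposition~\ref{prop:pole}, the function $\psi$
is holomorphic there and at infinity, and
\begin{equation}\label{eq:psi}
 |\Im\psi|<2\arcsin(0.152)<0.32 .
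\end{equation}
It is even, and it is real on the real axis. Thus it is a holomorphic function
of $\xi=(3/(\pi w))^2$ on the closed unit disk, real for real $\xi$. On the
upper half-disk, the bounded harmonic function $\arg\frac{1+\xi}{1-\xi}$ has
boundary values $0$ on the diameter and $\pi/2$ on the arc. The maximum
principle and reflection give, for $|\xi|<1$,
\[
 |\Im\psi|\le\frac{0.64}\pi\left|\arg\frac{1+\xi}{1-\xi}\right|
 \le\frac{0.64}\pi\cdot\frac{2|\Im\xi|}{1-|\xi|^2}.
\]
Let $w=|w|\ee^{\ii\theta}$ with $0\le\theta\le\pi/2$, so that
$|\Im\xi|\le2\theta|\xi|$. If $|w|\ge\frac54$, then $|\xi|<0.584$, and hence
\begin{equation}\label{eq:psi-small}
 |\Im\psi|\le\frac{2.56}\pi\cdot\frac{0.584}{1-0.584^2}\,\theta\le0.73\,\theta
 \qquad\bigl(|w|\ge\tfrac54\bigr).
\end{equation}

For the main term, $\partial_\theta\arg\lambda=\Re(u_0\cot u_0)$. The Taylor
coefficients of $1-u\cot u$ are nonnegative, so \eqref{eq:constants} gives
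$|1-u_0\cot u_0|\le1-\varrho\cot\varrho<\frac14$. Since $\lambda>0$ at
$\theta=0$,
\begin{equation}\label{eq:arglambda}
 \frac34\theta\le\arg\lambda\le\frac54\theta .
\end{equation}
In particular, $\arg R=\arg\lambda+\Im\psi<5\pi/8+0.32<\pi$.

Now suppose that $w=a+\ii b\notin\Ecal_1$ and $0<\theta\le\pi/2$. Then
$|w|>3/\pi$. If $|w|\ge\frac54$, equations \eqref{eq:psi-small} and
\eqref{eq:arglambda} give
\begin{equation}\label{eq:argR}
 \arg R\ge0.02\,\theta>0 .
\end{equation}
If $|w|<\frac54$, then $\theta>0.43$. For otherwise $b<0.54$, and
\[
 a^2+|a|+4b^2=|w|^2+a+3b^2<\frac{25}{16}+\frac54+3\cdot0.54^2<\frac{15}4,
\]
which would put $w$ in $\Ecal_1$. In this case \eqref{eq:psi} and
\eqref{eq:arglambda} give $\arg R>\frac34\cdot0.43-0.32>0$. In both cases
$R(w)$ is not real. Since $R$ is odd and has real coefficients, it takes no
real value at any nonreal point outside $\Ecal_1$.

The real points outside $\Ecal_1$ are those with $|w|\ge\frac32$. For
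$w\ge\frac32$ we have $R(w)>0$. Dividing \eqref{eq:argR} by $\theta$ and
letting $\theta\to0$ gives $wR'(w)/R(w)\ge0.02$, so $R'(w)>0$. By oddness, $R$
is negative with positive derivative on $(-\infty,-\frac32]$. Thus $R=c$ has
at most one solution on these two rays, that solution is simple, and there is
none when $c=0$. Since $Q_n$ does not vanish outside $\Ecal_1$, the
proposition follows.
\end{proof}

\section{Exact finite-size certificates}\label{sec:finite}

Write $n-2=2m+\epsilon$ with $\epsilon\in\{0,1\}$. As in
\cite[Section~6]{Torres}, define $\Upsilon_n$ by
\[
 h_n(t)=(1+t)^\epsilon(-t)^m\,\Upsilon_n(x),\qquad x=-\frac{(1+t)^2}t .
\]
The coordinate $x$ is invariant under $t\mapsto1/t$, and it increases from $0$
to $\infty$ as $t$ runs from $-1$ to $0$. The coefficients of $\Upsilon_n$ are
those of $\gamma_n$ with alternating signs. The table in
\cite[Section~2.4]{PZ} gives $\Upsilon_2=\Upsilon_3=1$, $\Upsilon_4=x-1$,
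$\Upsilon_5=x-4$, and
\[
\begin{aligned}
 \Upsilon_6&=x^2-10x+5,&\qquad \Upsilon_8&=x^3-40x^2+159x-45,\\
 \Upsilon_7&=x^2-21x+36,& \Upsilon_9&=x^3-72x^2+556x-528,
\end{aligned}
\]
\[
 \Upsilon_{10}=x^4-125x^3+1697x^2-3612x+665 .
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}cll@{}}\toprule
$n$&Zeros of $h_n$ in the coordinate $x$&Values of $\Upsilon_n$ at the endpoints\\\midrule
3&$0$&\\
4&$1$&\\
5&$0,\ 4$&\\
6&$(0,1),\ (9,10)$&$5,-4;\ \ -4,5$\\
7&$0,\ (1,2),\ (19,20)$&$16,-2;\ \ -2,16$\\
8&$(0,1),\ (4,5),\ (35,36)$&$-45,75;\ \ 15,-125;\ \ -605,495$\\
9&$0,\ (1,2),\ (7,8),\ (63,64)$&$-43,304;\ \ 179,-176;\ \ -1221,2288$\\
10&$(0,1),\ (2,3),\ (12,13),\ (109,110)$&
$665,-1374;\ \ -755,1808;$\\
&&$6425,-5562;\ \ -951450,172045$\\\bottomrule
\end{tabular}
\caption{Exact zeros and open intervals containing zeros. The entry $0$ in the
odd rows is the zero $t=-1$.}\label{tab:finite}
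\end{table}

\begin{proposition}[Small sizes]\label{prop:finite}
Theorem~\ref{thm:main} holds for $2\le n\le9$.
\end{proposition}

\begin{proof}
The case $n=2$ is immediate, since $h_2=1$ and $h_3=1+t$. In
Table~\ref{tab:finite}, $\Upsilon_n$ changes sign on each listed interval.
Each row therefore supplies $m$ distinct positive zeros of $\Upsilon_n$, and
these are all of its zeros. The entries of any two consecutive rows are
pairwise disjoint and alternate, and the largest belongs to the later row.
Hence the zeros of $h_n$ and $h_{n+1}$ strictly alternate on $[-1,0)$, with a
zero of $h_{n+1}$ closest to the origin. Exactly one of the two polynomials
vanishes at $-1$. Reflection by $t\mapsto1/t$ extends the alternation to the
whole negative axis.
\end{proof}

\section{Assembling the pencil and exhausting the degree}\label{sec:assembly}

Fix $n\ge10$ and $c\in\mathbb R$, and put $P=Q_{n+1}-cQ_n$. This polynomial
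has degree $n-1$ and leading coefficient $2e_{n+1}$. By \eqref{eq:HQ},
\begin{equation}\label{eq:pencil}
 H_P(t)=h_{n+1}(t)-c(1-t)h_n(t).
\end{equation}

\subsection{A zero in the inner region}

\begin{lemma}\label{lem:start}
The polynomial $P$ has a zero in $\Ecal_0$.
\end{lemma}

\begin{proof}
For even $k\ge10$, equation \eqref{eq:Qzero} and Proposition~\ref{prop:pole}
give
\begin{equation}\label{eq:product}
 k\,\frac{|Q_k(0)|}{2e_k}<2\Bigl(\frac\pi4\Bigr)^k
 <\Bigl(\frac{\sqrt3}2\Bigr)^{k-2}.
\end{equation}
The last inequality holds at $k=10$, where its left side is below $0.18$ and
its right side exceeds $0.31$. It persists because $\pi/4<\sqrt3/2$.

Suppose that $P$ has no zero in $\Ecal_0$. Its zeros in $\Ecal_1$ are then
nonreal, so their number is even, and each has modulus at least $\sqrt3/2$.
Let $\Pi$ be the product of their moduli. Proposition~\ref{prop:ratio} leaves
two cases.

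If all $n-1$ zeros lie in $\Ecal_1$, then $n$ is odd and $Q_n(0)=0$. Hence
\[
 \Bigl(\frac{\sqrt3}2\Bigr)^{n-1}\le\Pi=\frac{|Q_{n+1}(0)|}{2e_{n+1}},
\]
which contradicts \eqref{eq:product} with $k=n+1$.

Otherwise $n-2$ zeros lie in $\Ecal_1$, and the last is a real number $w_*$
with $|w_*|\ge\frac32$. Then $n$ is even and $Q_{n+1}(0)=0$. By parity,
$Q_{n+1}$ has no term of degree $n-2$, so the zeros of $P$ have sum
$ce_n/e_{n+1}$. Their real parts are at most $|w_*|$ in absolute value, and
thus $|c|e_n/e_{n+1}\le(n-1)|w_*|$. Consequently
\[
 \Bigl(\frac{\sqrt3}2\Bigr)^{n-2}\le\Pi
 =\frac{|c|\,|Q_n(0)|}{2e_{n+1}|w_*|}\le(n-1)\frac{|Q_n(0)|}{2e_n},
\]
which contradicts \eqref{eq:product} with $k=n$.
\end{proof}

\begin{proposition}[The whole pencil]\label{prop:pencil}
For $n\ge10$ and every real $c$, the polynomial \eqref{eq:pencil} has only
real simple zeros. For $c=0$ it has $n-1$ distinct negative zeros.
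\end{proposition}

\begin{proof}
If every zero of $P$ lies in $\Ecal_1$, then $P$ is good by
Lemma~\ref{lem:start} and Proposition~\ref{prop:criterion}. This includes the
case $c=0$. Otherwise Proposition~\ref{prop:ratio} gives
$P=(w-w_*)\widetilde P$, where $w_*$ is real and all zeros of $\widetilde P$
lie in $\Ecal_1$. The same two results show that $\widetilde P$ is good, and
Lemma~\ref{lem:real} applies to the remaining factor.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:finite} we may assume $n\ge10$. Put $F=h_{n+1}$ and
$B=(1-t)h_n$. By Propositions~\ref{prop:finite} and~\ref{prop:pencil}, both
$h_n$ and $h_{n+1}$ have only simple negative zeros. In particular, the zeros
of $B$ are simple.

We claim that $W=F'B-FB'$ has no real zero. Suppose that $W(t_0)=0$. If
$B(t_0)\ne0$, take $c=F(t_0)/B(t_0)$. If $B(t_0)=0$, then $B'(t_0)\ne0$ and
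hence $F(t_0)=0$; take $c=F'(t_0)/B'(t_0)$. In either case $F-cB$ has a
multiple zero at $t_0$, contrary to Proposition~\ref{prop:pencil}.

Thus $W$ has constant sign. At the $n-1$ zeros of $F$ we have $W=F'B$, and
$F'$ alternates in sign along these zeros. So does $B$, and therefore so does
$h_n$, because $1-t>0$ there. Each of the $n-2$ gaps contains a zero of $h_n$,
and these zeros exhaust its degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The map $t\mapsto t/(1+t)^2$ is an increasing bijection from $(-1,0)$ onto
$(-\infty,0)$. By reciprocity, $h_n$ has exactly $\lfloor(n-2)/2\rfloor$ zeros
in $(-1,0)$. Their images are zeros of $\gamma_n$, whose degree is at most
that number. Part (a) now follows from Theorem~\ref{thm:main}.

For part (b), let $-x_1,\ldots,-x_{n-1}$ be the zeros of $h_{n+1}$.
Interlacing makes the residues of $h_n/h_{n+1}$ positive, so $h_n$ is a
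positive linear combination of the polynomials $h_{n+1}/(t+x_j)$. Write one of
these as $\sum_kq_kt^k$, with $q_{-1}=q_{n-1}=0$. Then
$z(n+1,k)=q_{k-1}+x_jq_k$, and for $0\le k\le n-2$,
\[
 q_k\,z(n+1,k+1)-q_{k+1}\,z(n+1,k)=q_k^2-q_{k-1}q_{k+1}>0
\]
by Newton's inequalities. Taking the positive linear combination proves (b).
\end{proof}

\subsection{What remains open}

One would like real-rootedness, and interlacing under deletion of an end
vertex, for the naturally labeled poset of \emph{every} orientation of a path.
We have neither proved nor disproved this. Some restriction on the labeling is
necessary, since the posets in Br\"and\'en's counterexamples to the labeled
Neggers--Stanley conjecture \cite{BrCounter} have paths as their Hasse
diagrams. Section~\ref{sec:ellipse} applies to any order polynomial whose
zeros can be suitably located. The estimate of Section~\ref{sec:pole},
however, depends on the closed formula \eqref{eq:V}, and we have no substitute
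for it when the monotone runs of the path have arbitrary lengths.

\end{document}
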